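# Breaking of the clock-reversal invariance at a quiescent singularity and the boundary conditions for the Wheeler-DeWitt equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Castagnino, Catren and Ferraro proposed that a boundary condition for the Wheeler-DeWitt equation should split its space of solutions as $S=C\oplus C^*$. They treated time independent reduced Hamiltonians. We construct this splitting for time dependent models with exponential walls, without separating variables and without any conserved momentum. If the model has stable Kasner directions, each solution has a radiation field at the singularity. The map to the radiation fields preserves the Klein-Gordon product and has dense range, and $C$ is singled out by a Hardy class condition in retarded time. If there are no such directions, the construction fails. This proves Wald's 1993 conjecture on the existence of an asymptotic positive frequency Hilbert space for the diagonal class A Bianchi models with scalar fields. It also extends the conjecture to arbitrarily steep exponential potentials.

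## 1 Introduction

In a minisuperspace model the Wheeler-DeWitt equation is of Klein-Gordon type, and its conserved product is indefinite. To obtain a Hilbert space from this product one must discard half of the solutions, and the equation does not say which half. This is one aspect of the problem of time in quantum gravity (Ref. [1]).

Castagnino, Catren and Ferraro (Ref. [2]) interpreted this choice as a breaking of the invariance under clock reversals, which act on wave functions by complex conjugation $T$. They reduced the problem of the boundary conditions to finding a decomposition $S=C\oplus C^*$ with $C^*=TC$, and proposed that physical states be of Hardy class in time. Their example was the Taub model (Ref. [3]). They left open the case of a time dependent reduced Hamiltonian, and asked for a criterion that does not require reducing the classical system. Since decompositions of this form are abundant, the difficulty is to find a distinguished one.

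Wald (Ref. [4]) had conjectured that one is obtained by requiring positive frequency in the logarithmic scale factor $\alpha$ as $\alpha\to-\infty$. He expected this for the class A Bianchi models with a scalar field whose potential does not grow exponentially. He noted that it is not obvious, because the curvature potential does not vanish uniformly in that limit. Higuchi and Wald (Ref. [5]) carried out the construction in separable models. For the general case they gave a classical argument: a scalar field stops the Mixmaster oscillations (see Ref. [6]).

Later work on frequency splittings has treated further solvable models (Ref. [7], [8]). Other Hilbert spaces have been built from a WKB analysis of the constraint (Ref. [9]) or from the Hamiltonian at a chosen instant (Ref. [10]). In the quantum billiard approach the walls are replaced by Dirichlet conditions from the start (Ref. [11]). We know of no proof of the conjecture for a non-separable model with a self-interacting field.

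In this paper we give such a proof, for the exact potential and for a larger class of models. We use Friedlander's radiation fields (Ref. [12]), the hyperbolic coordinates of cosmological billiards (Ref. [13]), Davies' method for boundary estimates (Ref. [14]) and a variant of the Enss method (Ref. [15]). For hyperbolic quotients the relevant scattering theory is known (Ref. [16]). Our billiards need not tile hyperbolic space, so we prove what we need.

In section 2 the class of models is defined, and in section 3 it is shown to contain the Bianchi models. In section 4 the boundary condition and the main theorem are stated. In section 5 the radiation field is constructed, and in section 6 the decomposition is obtained. The Appendix treats the billiard.

## 2 Hamiltonian constraints with exponential walls

Let $t=-\alpha$, so that the singularity lies at $t\to+\infty$. Let $x\in\mathbb R^n$, $n\ge2$, be the other variables, and put $\kappa=(n-1)/2$. The Wheeler-DeWitt equation is
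$$(\Box+U)\Psi=0,\qquad \Box=\partial_t^2-\Delta_x, \tag{1}$$
with $U$ real and smooth. Consider a finite, possibly empty, family of walls
$$w_A=\mu_At-\lambda_A\cdot x,\qquad 0<\mu_A<|\lambda_A|,$$
and put $\Phi=\sum_Ae^{-w_A}$ and $D=t\partial_t+x\cdot\nabla$.

We call $U$ *admissible* if $U=U_++R$ with the following properties. The term $U_+$ is a finite sum of functions $e^{-\nu t}V_\nu(x)$, with $\nu>0$ and $V_\nu\ge0$ locally Lipschitz. On each cone $|x|\le t+t_0$ there are positive constants such that
$$c_1\Phi-c_2\le U_+\le c_3\Phi, \tag{2}$$
$$DU_+\le c_4\,U_+\log(2+\Phi), \tag{3}$$
$$|R|+|\partial_tR|\le c_5e^{-\varepsilon t}. \tag{4}$$
Since $\partial_tU_+\le0$, these conditions survive when the origin of $t$ is moved to the past. Any finite sum of walls with positive coefficients is admissible.

The free solutions of the classical constraint are the Kasner lines $x=\omega t+\text{const}$, with $|\omega|=1$. Those which recede from every wall have their direction in the open set
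$$\Gamma=\{\omega\in S^{n-1}:\ w_A(1,\omega)>0\ \text{ for all }A\}.$$
We call these the *stable Kasner directions*.

## 3 Minisuperspace examples

For a diagonal class A Bianchi model with scalar fields $\phi\in\mathbb R^l$ one has $x=(\beta_+,\beta_-,\phi)$. In the units of Ref. [4],
$$U=c_0\Big(\sum_iM_i^2a_i^4-2\sum_{i<j}M_iM_ja_i^2a_j^2\Big)+e^{-6t}V(\phi).$$
Here $c_0>0$, and the $M_i\in\{0,\pm1\}$ fix the Bianchi type. The scale factors are $a_i^2=e^{-X_i}$ with $X_i=2t+4e_i\cdot\beta$, where the $e_i$ are unit vectors at $120^\circ$. We allow any smooth potential of the form
$$V=V_0+\sum_kb_ke^{\lambda_k\cdot\phi},\qquad b_k>0,\quad|\lambda_k|>6,\quad|V_0|\le\text{const}\;e^{\lambda_0|\phi|},\quad\lambda_0<6. \tag{5}$$
The term $V_0$ may have either sign. It covers every potential of subexponential growth, including masses and a cosmological constant.

The walls are $2X_i$, for $M_i\ne0$, and $6t-\lambda_k\cdot\phi$. We put $e^{-6t}V_0$ in $R$ and the steep exponentials in $U_+$.

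Except in type IX, the curvature term is a positive combination of products $a_i^2a_j^2$ and at most one square $(a_i^2-a_j^2)^2$. We put all of it in $U_+$.

In type IX we order the scale factors at each point so that $a_1\ge a_2\ge a_3$, and put $c_0(a_1^2-a_2^2)^2$ in $U_+$. The rest is $e^{-4t}$ times a function of $\beta$. Its modulus is at most $4c_0a_1^2a_3^2\le4c_0e^{-4t+2|\beta|}$, so it satisfies (4).

On a cone the products $a_i^2a_j^2$ with $i\neq j$ are bounded, and this gives (2). Condition (3) follows from $De^{-w}=-we^{-w}$ for linear $w$, together with
$$D\log(a_i^2-a_j^2)^2=-X_i-X_j+Y\coth\tfrac Y2\le2-2\min(X_i,X_j)\le2+\log\Phi,$$
where $Y=|X_i-X_j|$. All these models are therefore admissible.

The set $\Gamma$ is defined by $1+2e_i\cdot\omega_\beta>0$ for $M_i\ne0$, and by $\lambda_k\cdot\omega_\phi<6$. If $l\ge1$, take $\omega_\beta=(1-\eta)e_1$ with $\eta>0$ small. The first conditions hold, and so do the others because $|\omega_\phi|\le\sqrt{2\eta}$. Thus **with at least one scalar field $\Gamma$ is never empty, however steep the exponentials are**. In vacuum, $\Gamma$ is empty only for types VIII and IX.

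## 4 Boundary conditions for the Wheeler-DeWitt equation

Let $S_0$ be the space of complex solutions of (1) with Cauchy data in $C_c^\infty$. Its Klein-Gordon product is
$$(\Psi_1,\Psi_2)=i\int(\bar\Psi_1\partial_t\Psi_2-\partial_t\bar\Psi_1\,\Psi_2)\,dx.$$
Write $x=\ell\omega$ with $\ell=|x|$, and let $p=t-\ell$ be the retarded time. We say that $\Psi$ has the *radiation field* $F$ if, for every bounded interval $I$,
$$\lim_{\Lambda\to\infty}\frac1\Lambda\int_\Lambda^{2\Lambda}\!d\ell\int_I dp\int d\omega\,\big|\ell^\kappa\Psi(\ell+p,\ell\omega)-F(p,\omega)\big|^2=0. \tag{6}$$
A shift of the clock $t$ translates $F$ in $p$. Frequency in $p$ is therefore asymptotic frequency in $t$.

Put $\hat F(k,\omega)=\int e^{ikp}F\,dp$. Let $\mathcal F$ be the completion of $C_c^\infty(\mathbb R\times\Gamma)$ in the norm
$$\|F\|_{\mathcal F}^2=\frac1\pi\int|k|\,|\hat F|^2\,dk\,d\omega=\frac1\pi\int\frac{|F(p,\omega)-F(p',\omega)|^2}{(p-p')^2}\,dp\,dp'\,d\omega. \tag{7}$$

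**Theorem.** *Let $U$ be admissible and $\Gamma\neq\emptyset$.*

*(i) Every $\Psi\in S_0$ has a radiation field $F=W\Psi$. It vanishes for almost every $\omega\notin\Gamma$ and belongs to $\mathcal F$.*

*(ii) The whole Klein-Gordon product is carried by the radiation fields:*
$$(\Psi_1,\Psi_2)=\frac1\pi\int k\,\overline{\hat F_1}\,\hat F_2\,dk\,d\omega. \tag{8}$$

*(iii) $W$ is injective and $WS_0$ is dense in $\mathcal F$.*

*(iv) The completion $S$ of $S_0$ in the norm $\|W\Psi\|_{\mathcal F}$ is a space of distributional solutions of (1). It decomposes as*
$$S=C\oplus C^*,\qquad C=\{\Psi\in S:\ \hat F=0\text{ for }k<0\},\qquad C^*=TC.$$
*The two subspaces are orthogonal for the Klein-Gordon product, and this product makes $C$ a Hilbert space. Moreover, $C$ is the only closed subspace with $S=C\oplus TC$ that is invariant under translations of $p$ and on which the product is non-negative.*

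*If $\Gamma=\emptyset$, no element of $S_0$ has a non-zero radiation field, and (8) fails.*

The condition defining $C$ says that $|\partial_p|^{1/2}F$ is of Hardy class from below in $p$. The subspace $C$ corresponds to the clock $-\alpha$, and $C^*$ to the clock $\alpha$.

## 5 The approach to the singularity

### 5.1 Energy estimates

It is convenient to allow a source. Let $f$ be smooth and supported in $\mathcal K=\{t\ge2,\ |x|\le t-1\}$, with
$$[f]=\sup\,t^N(|f|+|f_t|)<\infty,\qquad N=n+3.$$
Let $\Psi$ solve $(\Box+U)\Psi=f$ and vanish for $t\le2$. It is supported in $\mathcal K$, and we may take it real. After a shift of $t$ and a cutoff in time, any element of $S_0$ agrees with such a solution for large $t$. The constants implied by $\lesssim$ do not depend on $f$.

Put $g=f-R\Psi$ and
$$E[\Psi]=\int(\Psi_t^2+|\nabla\Psi|^2+U_+\Psi^2)\,dx,\qquad\mathcal N=E[\Psi_t]+2\int(\partial_tU_+)\Psi\Psi_t\,dx+KE[\Psi].$$
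The form of $U_+$ gives $\partial_tU_+\le-cU_+$ and $|\partial_tU_+|+|\partial_t^2U_+|\lesssim U_+$. For large $K$, therefore, $\mathcal N$ is comparable to $E[\Psi_t]+E[\Psi]$. Differentiation gives
$$\mathcal N'=\int\Big(3(\partial_tU_+)\Psi_t^2+2(\partial_t^2U_+)\Psi\Psi_t+K(\partial_tU_+)\Psi^2\Big)+2\int(g_t\Psi_{tt}+Kg\Psi_t).$$
For large $K$ the first integral is at most $-c'\int U_+(\Psi^2+\Psi_t^2)$, with $c'>0$. The support of $\Psi$ gives $\|\Psi\|\lesssim t\|\nabla\Psi\|$, so (4) implies $\|g\|+\|g_t\|\lesssim t^{-2}([f]+\mathcal N^{1/2})$. By Gronwall's inequality,
$$\sup_t\mathcal N+\iint U_+(\Psi^2+\Psi_t^2)\,dt\,dx\lesssim[f]^2. \tag{9}$$

We need to gain a logarithm. By (2) there is $K_0\ge1$ such that $U_+\gtrsim\Phi$ wherever $\Phi\ge K_0$. Let $m\ge0$ be a smooth function of $\Phi$, equal to $0$ for $\Phi\le K_0$ and to $\log\Phi$ for $\Phi\ge2K_0$. The derivatives of $\Phi$ are $O(\Phi)$, so $m$, $m^2$, $|m_t|$ and $|\Box m|$ are all $\lesssim U_+$. Multiplying the equation by $m\Psi$ and integrating over $t\le t_1$ gives
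$$\iint m(U_+\Psi^2+|\nabla\Psi|^2)=\iint\big(m\Psi_t^2+mg\Psi-\tfrac12\Psi^2\Box m\big)-\int_{t=t_1}\big(m\Psi\Psi_t-\tfrac12m_t\Psi^2\big).$$
The right side is $\lesssim[f]^2$ by (9). Hence
$$\iint U_+\log(2+\Phi)\,\Psi^2\,dt\,dx\lesssim[f]^2. \tag{10}$$

We now pass to hyperbolic coordinates,
$$t=\rho\cosh r,\qquad x=\rho\sinh r\;\omega,\qquad\rho=e^s,\qquad u=\rho^\kappa\Psi.$$
From here on, norms without a subscript are those of $L^2(\mathbb H^n,d\mu)$. The function $u(s)$ is supported in $r\le s$ and satisfies
$$u_{ss}+L_0u+\rho^2U_+u=\tilde g,\qquad L_0=-\Delta_{\mathbb H^n}-\kappa^2,\qquad\tilde g=\rho^{2+\kappa}g.$$
The function $h=\cosh^{-\kappa}r$ obeys $L_0h=\kappa(\kappa+1)h\,\mathrm{sech}^2r$. With $\tilde\nabla v=h\nabla(v/h)$, the quadratic form of $L_0$ is therefore
$$q(v)=\|\tilde\nabla v\|^2+\kappa(\kappa+1)\|v\,\mathrm{sech}\,r\|^2. \tag{11}$$

Let $\mathcal E=\|u_s\|^2+q(u)+\int\rho^2U_+u^2d\mu$. The bound on $f$, (4) and (11) give
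$$\|\tilde g\cosh r\|\lesssim\rho^{-1}([f]+\mathcal E^{1/2}). \tag{12}$$
Moreover,
$$\mathcal E'=\int\rho^2(2U_++DU_+)u^2d\mu+2\langle\tilde g,u_s\rangle .$$
Since $\rho^2u^2\,ds\,d\mu=\Psi^2\,dt\,dx$, (3) and (10) bound the $s$-integral of the first term from above by a multiple of $[f]^2$. Gronwall's inequality then yields
$$\sup_s\mathcal E\lesssim[f]^2. \tag{13}$$

### 5.2 Comparison with the billiard

Let $P\subset\mathbb H^n$ be the convex polyhedron on which all $w_A>0$. If $d_A$ is the signed distance to the wall $A$, then $w_A$ is a positive multiple of $\rho\sinh d_A$. Put $d=\min_Ad_A$ and $\delta=\rho^{-1/2}$. Let $L$ be $L_0$ with Dirichlet conditions on $P$, and let $H=L^{1/2}$. By (11), $H$ is injective.

For $v\in H_0^1(P)$, and for $s$ larger than a fixed $s_1$,
$$\|1_{d<1}\,v/d\|\lesssim\|Hv\|,\qquad\|1_{d<2\delta}\,u\|\lesssim\delta\,\mathcal E^{1/2}. \tag{14}$$
Both bounds are proved along the geodesics normal to each wall. On segments of bounded length next to the wall, $h$ and the volume element vary by bounded factors. The first bound is then the one dimensional Hardy inequality for $v/h$. For the second, note that $\rho^2U_+\gtrsim\delta^{-2}$ where $d_A\le-\delta$, which controls that region. The strip $|d_A|<2\delta$ is controlled by applying to $Y=u/h$ the inequality
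$$\int_{-2\delta}^{2\delta}Y^2\lesssim\delta^2\int_{-2\delta}^{2\delta}Y'^2+\int_{-2\delta}^{-\delta}Y^2 .$$

Next, there is $a\in(0,1/2]$ such that, for $v\in D(L)$,
$$\|1_{d<2\delta}\tilde\nabla v\|+\|1_{d<2\delta}\,v/d\|\lesssim\delta^a\|(H+H^2)v\|. \tag{15}$$
The argument follows Ref. [14]. With the weight $\varpi=\min(\max(d,\delta),1)^{-a}$ one has
$$q(\varpi v)=q(v)+\mathrm{Re}\langle Lv,(\varpi^2-1)v\rangle+\|v\nabla\varpi\|^2.$$
By (14) the last term is $\lesssim a^2q(\varpi v)$, and it is absorbed for small $a$. Since $0\le\varpi^2-1\le1_{d<1}/d$, the middle term is $\lesssim\|Lv\|\|Hv\|$. Thus $q(\varpi v)\lesssim\|(H+H^2)v\|^2$. As $\varpi\ge(2\delta)^{-a}$ on $d<2\delta$, this and (14) give (15).

Let $\chi$ be a smooth function of $d/\delta$, equal to $0$ for $d\le\delta$ and to $1$ for $d\ge2\delta$. Put $\tilde u=\chi u\in H^1_0(P)$. By (13) and (14),
$$\|H\tilde u\|+\|\tilde u_s\|\lesssim[f],\qquad\|u-\tilde u\|\lesssim\delta[f].$$
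For $v\in D(L)$, which we may take real,
$$\langle\tilde u_{ss},v\rangle+q(\tilde u,v)=\langle2\chi_su_s+\chi_{ss}u,v\rangle+\langle\chi(\tilde g-\rho^2U_+u),v\rangle+\int\nabla\chi\cdot(u\tilde\nabla v-v\tilde\nabla u)\,d\mu .$$
The three terms on the right are estimated as follows.

- The first is $\lesssim\delta[f]\|Hv\|$ by (14).
- The second is $\lesssim\rho^{-1}[f]\|Hv\|$ by (11) and (12). Here we use that $U_+\lesssim e^{-c\sqrt\rho}$ and $\cosh r\le\rho$ on the support of $\chi u$.
- The third is $\lesssim\delta^a[f]\|(H+H^2)v\|$ by (14) and (15), since $|\nabla\chi|\lesssim1/\delta$.

Hence
$$|\langle\tilde u_{ss}+L\tilde u,v\rangle|\lesssim e^{-as/2}[f]\,\|(H+H^2)v\|. \tag{16}$$

Define
$$g_\pm(s)=\tfrac12e^{\pm isH}(\tilde u\pm iH^{-1}\tilde u_s),\qquad\text{so that}\qquad\tilde u=e^{-isH}g_++e^{isH}g_-.$$
Since $\tilde u_s$ has compact support, (11) shows that $H^{-1}\tilde u_s\in L^2$ and that $\|g_\pm(s_1)\|\lesssim[f]$. In the weak sense,
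$$g_\pm'=\pm\tfrac i2e^{\pm isH}H^{-1}(\tilde u_{ss}+L\tilde u).$$
By (16), $(1+H)^{-1}g_\pm(s)$ converges, with norm $\lesssim[f]$. Also $\|Hg_\pm(s)\|\lesssim[f]$. By interpolation, $g_\pm(s)$ converges in $L^2(P)$ to some $g_\pm^\infty$. We have proved that
$$\|u(s)-e^{-isH}g_+^\infty-e^{isH}g_-^\infty\|\to0,\qquad\|g_\pm^\infty\|\lesssim[f]. \tag{17}$$

### 5.3 The radiation field

Assume now that $\Gamma\neq\emptyset$. We say that a family $v(s)\in L^2(\mathbb H^n)$ has the *profile* $\tilde F\in L^2(\mathbb R\times S^{n-1})$ if
$$\|v(s)-\sinh^{-\kappa}r\;\tilde F(s-r,\omega)\|\to0 .$$
In that case $\|v(s)\|\to\|\tilde F\|_{L^2}$.

In the Appendix we prove that **every billiard wave $e^{-isH}g$ has a profile**. By complex conjugation the same holds for $e^{isH}g$. These profiles vanish for almost every $\omega\notin\Gamma$, because almost every such ray leaves $P$. By (17), $u$ has a profile $\tilde F$ with the same property, and $\|\tilde F\|_{L^2}\lesssim[f]$.

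Put $\tau=s-r=\log p$. Regard $G=u\sinh^\kappa r=\ell^\kappa\Psi$ as a function of $(s,\tau,\omega)$, extended by zero for $\tau>s$. Then $G(s)\to\tilde F$ in $L^2(d\tau\,d\omega)$.

On the region of integration in (6), with $p\ge1$, the variable $s$ ranges over an interval of bounded length which tends to infinity. At fixed $p$ one has $ds=d\ell/(2\ell+p)$. So (6) holds with $F(p,\omega)=\tilde F(\log p,\omega)$ for $p\ge1$, and $F=0$ for $p<1$.

The function $(\partial_s+\partial_\tau)G=u_s\sinh^\kappa r$ is bounded in $L^2$ by (13). On the slabs $s_0<s<s_0+1$ it therefore converges weakly to $\partial_\tau\tilde F$ as $s_0\to\infty$. Thus $\tilde F\in H^1(\mathbb R_\tau;L^2(\Gamma))$, with norm $\lesssim[f]$. Changing variables in (7),
$$\pi\|F\|_{\mathcal F}^2=\int\frac{|\tilde F(\tau,\omega)-\tilde F(\tau',\omega)|^2}{4\sinh^2\frac{\tau-\tau'}2}\,d\tau\,d\tau'\,d\omega+2\|\tilde F\|_{L^2}^2\lesssim\|\tilde F\|_{H^1}^2\lesssim[f]^2. \tag{18}$$
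Since $C_c^\infty(\mathbb R\times\Gamma)$ is dense in this $H^1$ space, $F\in\mathcal F$. This proves (i).

For $\Psi_1,\Psi_2\in S_0$, conservation of the current gives
$$(\Psi_1,\Psi_2)=i\int(\bar u_1\partial_su_2-\partial_s\bar u_1\,u_2)\,d\mu$$
for all large $s$. Average over a slab and let $s_0\to\infty$. In each term one factor converges strongly and the other weakly. Hence
$$(\Psi_1,\Psi_2)=i\int\big(\overline{\tilde F_1}\,\partial_\tau\tilde F_2-\partial_\tau\overline{\tilde F_1}\,\tilde F_2\big)\,d\tau\,d\omega .$$
For test functions this equals the right side of (8), by the substitution $p=e^\tau$ and Plancherel's theorem. Both expressions are continuous in $H^1$, by (18). This proves (ii). Since the Klein-Gordon product is non-degenerate on $S_0$, the map $W$ is injective.

## 6 Symmetry breaking of the clock-reversal invariance

We first show that $WS_0$ is dense. The functions $F_0=\partial_p^NF_*$ with $F_*\in C_c^\infty(\mathbb R\times\Gamma)$ are dense in $\mathcal F$, so it suffices to approximate one of them. After a shift of $t$ we may suppose that it is supported in $p\ge2$. Define $F_1,\dots,F_N$ by
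$$2(j+1)\,\partial_pF_{j+1}=-\big(\Delta_\omega+j(j+1)-\kappa(\kappa-1)\big)F_j .$$
Each $F_j$ can be taken to be $\partial_p^{N-j}$ of a test function supported in $\operatorname{supp}F_*$. Let
$$Z=\sum_{j=0}^N\ell^{-\kappa-j}F_j(t-\ell,\omega),$$
cut off in time so that it is smooth and supported in $\mathcal K$.

The recursion cancels all the terms of $\Box Z$ but one, which is of order $\ell^{-\kappa-N-2}$. On the support of $Z$ each $w_A$ grows linearly in $t$, so $U$ and $U_t$ decay exponentially there. Thus $f=(\Box+U)Z$ satisfies $|f|+|f_t|=O(t^{-N-2})$.

Let $f_m$ be $f$ smoothly cut off between $t=m$ and $t=2m$. Then $[f-f_m]\to0$. The solution with source $f_m$ agrees for large $t$ with some $\Psi_m\in S_0$. Since $Z$ has radiation field $F_0$, (18) gives
$$\|F_0-W\Psi_m\|_{\mathcal F}\lesssim[f-f_m]\to0 .$$
This proves (iii), and $W$ extends to a unitary map from $S$ onto $\mathcal F$.

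For a test function $f$, let $\Psi_f\in S_0$ be the retarded minus the advanced solution with source $f$. Every element of $S_0$ has this form. For $\Psi\in S_0$,
$$\iint\bar f\,\Psi\,dt\,dx=i\,(\Psi_f,\Psi).$$
By (8) and (18), the modulus of the right side is $\lesssim[f]\,\|W\Psi\|_{\mathcal F}$ for $f$ supported in a fixed compact set. So each element of $S$ defines a distributional solution of (1). If this distribution vanishes, the element is Klein-Gordon orthogonal to $S_0$, and by (8) and (iii) it is zero.

The clock reversal $T$ acts by $\hat F(k,\omega)\mapsto\overline{\hat F(-k,\omega)}$, and so it exchanges the two signs of $k$. Together with (8), this gives $S=C\oplus C^*$, the orthogonality of the two subspaces and the positivity on $C$.

Let $C'$ be a closed subspace invariant under translations of $p$. It is then invariant under the spectral projection onto $k<0$. If the product is non-negative on $C'$, this projection must annihilate $C'$, and so $C'\subset C$. If also $S=C'\oplus TC'$, then $C'=C$. This proves (iv).

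Finally, suppose that $\Gamma=\emptyset$. Almost every $\omega$ then has $w_A(1,\omega)<0$ for some $A$. Near such a direction, for bounded $p$ and large $\ell$, we have $U_+\ge1$. By (9), the integral of $|\ell^\kappa\Psi|^2$ over that region is finite, so any limit in (6) vanishes there. The theorem is proved.

## 7 Conclusions

For admissible potentials, the Hardy class condition at the singularity breaks the clock-reversal invariance exactly when the classical model has stable Kasner directions. This gives the decomposition sought in Ref. [2] for models whose reduced Hamiltonian depends on time, and it does not use a classical reduction.

By section 3, the result holds for every diagonal class A Bianchi model with scalar fields and a potential of the form (5). This includes Bianchi IX with a massive or polynomial field. In these models the Hilbert space conjectured by Wald exists, and it still exists for the steep exponentials that he excluded. For a normalized state of $C$, the function $k|\hat F|^2/\pi$ is a probability density for the asymptotic momenta, and all its weight lies on stable Kasner directions.

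Three questions are not treated here. The exponent $|\lambda_k|=6$ gives a null wall and is outside our hypotheses. The case $n=1$ is excluded because (11) degenerates. We have also not studied the further assumptions that Ref. [4], [5] use to define position operators at finite $\alpha$.

## 8 Appendix: The waves of a billiard of infinite volume

We prove that if $\Gamma\ne\emptyset$, then $e^{-isH}g$ has a profile for every $g\in L^2(P)$. The set of $g$ with this property is a closed subspace. It is therefore enough to take $g$ in the spectral subspace $X$ of a compact interval of $(0,\infty)$.

### 8.1 Absence of eigenvalues

Since $\Gamma$ is open and not empty, $P$ contains a half-space. Its metric is $d\vartheta^2+\cosh^2\vartheta\,g'$, with $\vartheta>0$ and $g'$ the metric of $\mathbb H^{n-1}$. After conjugation by $\cosh^\kappa\vartheta$, the operator $L_0$ becomes
$$-\partial_\vartheta^2+\mathrm{sech}^2\vartheta\,\big(-\Delta'-\kappa(\kappa-1)\big).$$
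Suppose that $Lv=\sigma^2v$. By (11) we may take $\sigma>0$. Projecting on a bounded spectral interval of $\Delta'$ gives a square integrable vector function $Y(\vartheta)$ with $\|Y''+\sigma^2Y\|\lesssim e^{-2\vartheta}\|Y\|$.

Then $\|Y'\|^2+\sigma^2\|Y\|^2$ is integrable. The modulus of its derivative is $\lesssim e^{-2\vartheta}$ times itself, so it is either zero or bounded away from zero. Hence $Y=0$. So $v$ vanishes on the half-space, and by analyticity on $P$.

By the RAGE theorem (Ref. [17], Theorem XI.115), it follows that for every compact operator $\mathcal A$ the function $\|\mathcal Ae^{-isH}g\|$ tends to zero in Cesàro mean.

### 8.2 Local models

Let $\xi$ be an ideal point in the closure of $P$. Take upper half-space coordinates $(z,y)$ with $\xi=\infty$. The walls through $\xi$ are vertical. They bound a domain $P_\xi=Q\times(0,\infty)$, which coincides with $P$ near $\xi$.

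Put $b=-\log y$ and $v=y^\kappa\check v$. The measure becomes $db\,dz$, and the Dirichlet operator of $P_\xi$ becomes
$$L_\xi=H_\xi^2=-\partial_b^2+e^{-2b}B,$$
where $B\geq 0$ is the Dirichlet Laplacian of $Q$. The shift $\eta=b-\frac12\log B$ turns it into $-\partial_\eta^2+e^{-2\eta}$, tensored with the identity.

This operator is diagonalized by the Kontorovich-Lebedev transform (Ref. [18]), with generalized eigenfunctions
$$e_\sigma(\eta)=\pi^{-1}(2\sigma\sinh\pi\sigma)^{1/2}K_{i\sigma}(e^{-\eta}).$$
So the map
$$(\mathcal Uv)(\sigma)=\int e_\sigma(b-\tfrac12\log B)\,\check v(b)\,db$$
is unitary onto $L^2(\mathbb R_+;L^2(Q))$, and it turns $H_\xi$ into multiplication by $\sigma$. We need two facts about this model.

*(a) Every wave $e^{-isH_\xi}g$ has a profile.* As $\eta\to+\infty$, $e_\sigma$ is a sinusoid of frequency $\sigma$ up to $O(e^{-2\eta})$. As $\eta\to-\infty$ it decays faster than exponentially. By the Riemann-Lebesgue lemma and density, the wave is asymptotic in $L^2$ to a function of $s-\eta$. Undoing the shift, it is asymptotic to $y^\kappa F_0(s-b,z)$ for some $F_0\in L^2$.

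By density we may take $F_0$ continuous with compact support. As $y\to0$, both $r-b$ and $\omega$ converge locally uniformly to smooth functions of $z$, the second being stereographic projection. This change of coordinates gives the profile.

*(b) A bound in the time representation.* Define the isometry
$$(\mathcal Vv)(\tau)=(2\pi)^{-1/2}\int_0^\infty e^{-i\sigma\tau}(\mathcal Uv)(\sigma)\,d\sigma .$$
It turns $e^{isH_\xi}$ into translation by $s$. Let $\Omega=\{|z|\le R_0,\ y\le R_0\}$, $\langle\tau\rangle=(1+\tau^2)^{1/2}$ and $\zeta\in C_c^\infty(0,\infty)$. We claim that
$$\langle\tau\rangle^2\,\mathcal V\,\zeta(H_\xi)\,1_\Omega\,y^{1/2}\quad\text{is bounded.} \tag{19}$$

The formula $K_{i\sigma}(x)=\int_0^\infty e^{-x\cosh\vartheta}\cos\sigma\vartheta\,d\vartheta$ gives $|\partial_\sigma^je_\sigma(\eta)|\lesssim(1+\max(\eta,0))^3$ for $j\le2$ and $\sigma\in\operatorname{supp}\zeta$. Hence, as functions of $B$,
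$$|\partial_\sigma^je_\sigma(b-\tfrac12\log B)|\lesssim(1+|b|)^3(1+B^{-1/8}).$$
The Dirichlet heat kernel is dominated by the free one, so $\|e^{-\vartheta B}1_{|z|\le R_0}\|\lesssim\min(1,\vartheta^{-(n-1)/4})$. Integrating against $\vartheta^{-7/8}d\vartheta$ shows that $B^{-1/8}1_{|z|\le R_0}$ is bounded.

Finally, $e^{-b/2}(1+|b|)^3$ is square integrable on $b\ge-\log R_0$. So $\zeta\,\mathcal U(1_\Omega y^{1/2}v)$ is a compactly supported function of $\sigma$ with $C^2$ norm $\lesssim\|v\|$. This gives (19).

### 8.3 Localization

By compactness there are finitely many ideal points $\xi_j$, and smooth real functions $\theta_0,\theta_1,\dots,\theta_J$ on the closed Poincaré ball, with the following properties.

- $\sum_j\theta_j^2=1$ on $P$, and $\theta_0$ has compact support in $\mathbb H^n$.
- For $j\ge1$, the domains $P$ and $P_{\xi_j}$ coincide near $\operatorname{supp}\theta_j$.
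- For $j\ge1$, $\theta_j=1$ near $\xi_j$. This is achieved by removing the other centres from each set of the cover.

We label the model at $\xi_j$ by $j$. In its coordinates $\nabla\theta_j$ is supported in a set $\Omega$ as above, on which $y$ is comparable to $e^{-r}$. The commutator $[L_0,\theta_j]=L_j\theta_j-\theta_jL$ is a first order operator whose coefficients are $O(y)1_\Omega$ in orthonormal frames.

The operator $\mathcal B_j=y^{-1/2}[L_0,\theta_j](L+1)^{-1}$ is compact. Indeed, its coefficients vanish at infinity, and the map $v\mapsto(v,\nabla v)$ is locally compact on $D(L)$ by the Rellich theorem and the Caccioppoli inequality. It follows that $(L_j+1)^{-1}\theta_j-\theta_j(L+1)^{-1}$ is compact. By the Stone-Weierstrass theorem, $\varphi(H_j)\theta_j-\theta_j\varphi(H)$ is compact for every $\varphi\in C_0[0,\infty)$.

Choose a real $\zeta\in C_c^\infty(0,\infty)$ with $\zeta(H)=1$ on $X$, and put
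$$Y_j=\frac{\zeta(H_j)}{2H_j}\,(H_j\theta_j+\theta_jH)\,\zeta(H).$$
Then $Y_j-\theta_j\zeta(H)^2$ is compact, and
$$H_jY_j-Y_jH=\frac{\zeta(H_j)}{2H_j}\,1_\Omega\,y^{1/2}\,\mathcal B_j\,(L+1)\zeta(H). \tag{20}$$

### 8.4 Completeness

Let $g\in X$, $v(s)=e^{-isH}g$ and $h_j(s)=\mathcal V_je^{isH_j}Y_jv(s)$. By (19) and (20),
$$h_j'(s)(\tau)=k_j(s)(\tau-s),\qquad\|\langle\tau\rangle^2k_j(s)\|\lesssim\epsilon_j(s):=\|\mathcal B_j(L+1)v(s)\| .$$
The function $\epsilon_j$ is bounded, so $h_j(s)$ converges in $L^2(\tau<\tau_0)$ for every $\tau_0$. Since $\|h_j(s)\|$ is bounded, the limit $h_j^\infty$ lies in $L^2$ and is also the weak limit.

Integrate $h_j'$ from $s$ to $\infty$ on the region $\tau<s$, and from $0$ to $s$ on the region $\tau>s$. This gives
$$\|h_j(s)-h_j^\infty\|\lesssim\|1_{\tau>s}h_j^\infty\|+\|1_{\tau>s}h_j(0)\|+\int_0^\infty\langle s-s'\rangle^{-2}\epsilon_j(s')\,ds'. \tag{21}$$
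By section 8.1, the right side of (21), $\|(Y_j-\theta_j)v(s)\|$ and $\|\theta_0v(s)\|$ all tend to zero in Cesàro mean. They therefore tend to zero along a common sequence of times. As $\sum_j\theta_j^2=1$, we obtain
$$\sum_{j\ge1}\|h_j^\infty\|^2=\|g\|^2 .$$

The map $g\mapsto(h_j^\infty)_j$ is thus a linear isometry on $X$. By construction it turns $e^{-isH}$ into a translation in $\tau$. Translates of an $L^2$ function tend weakly to zero, so $v(s)$ tends weakly to zero. By compactness, all the quantities above then tend to zero as $s\to\infty$, and not only in the mean.

Write $h_j^\infty=\mathcal V_jg_j$, which is possible because $\mathcal V_j$ has closed range. We conclude that
$$\Big\|v(s)-\sum_{j\ge1}\theta_j\,e^{-isH_j}g_j\Big\|\to0 .$$
Each term of the sum has a profile, by (a) and the continuity of $\theta_j$ on the closed ball. Hence $v(s)$ has a profile.
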